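\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{\smallfrown}
\newcommand{\ud}{\overline{d}_\Phi}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{Infinite product sets in amenable groups, in every order of the factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a subset of a countably infinite amenable group $G$ with positive upper density along a two-sided F{\o}lner sequence. We prove two theorems. The first states that if $G$ is square absolutely continuous, then there are an infinite set $B\subseteq A$ and $t,r\in G$ such that $bb'\in t^{-1}A\cup Ar^{-1}$ for all distinct $b,b'\in B$. This answers a question of Charamaras and Mountakis.

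The second holds in every such group. For each $k$, a union of at most $k!$ two-sided translates of $A$ contains a product $B_1\cdots B_k$ of infinite sets, and no translates are needed if the density of $A$ exceeds $1-1/k!$. This is a partial answer to a question of Kra, Moreira, Richter and Robertson. Both theorems are proved in a form where single elements are replaced by finite configurations, such as long progressions.
\end{abstract}
\maketitle

\section{Introduction}

J. Moreira, F. K. Richter and D. Robertson \cite{MRR} confirmed a conjecture of P. Erd\H{o}s by showing that every set $A$ of natural numbers with positive upper Banach density contains the sum of two infinite sets. Together with B. Kra, they then extended this in two directions. A translate of $A$ contains all sums of two distinct elements of a single infinite set \cite{KMRR2}, and $A$ contains a sum of $k$ infinite sets for every $k$ \cite{KMRR1}.

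In a non-commutative group both extensions meet the same obstacle. Infinite sets are constructed one element at a time, and the most recent element may occupy any position in a product. Every order in which the factors can be chosen imposes its own condition, and one construction has to meet all of these conditions.

To describe what is known we need some notation. Throughout, $G$ is a countably infinite amenable group with identity $e$, and $[k]=\{1,...,k\}$. A sequence $\Phi=(\Phi_n)_n$ of nonempty finite subsets of $G$ is a \emph{left F{\o}lner sequence} if $|g\Phi_n\triangle\Phi_n|/|\Phi_n|\to0$ for all $g\in G$. It is \emph{two-sided} if the same also holds for $\Phi_ng$. We set
\[
\ud(A)=\limsup_{n\to\infty}\frac{|A\cap\Phi_n|}{|\Phi_n|}.
\]
Following D. Charamaras and A. Mountakis \cite{CM}, we call $G$ \emph{square absolutely continuous} if it has left F{\o}lner sequences $\Phi',\Phi''$ with the following property. For every $\ee>0$ there is $\delta>0$ such that every $u:G\to[0,1]$ satisfies
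\begin{equation}\label{sac}
\limsup_{n\to\infty}\mathbb{E}_{g\in\Phi'_n}u(g)<\delta\quad\Longrightarrow\quad
\limsup_{n\to\infty}\mathbb{E}_{g\in\Phi''_n}u(g^2)<\ee.
\end{equation}
Examples include all torsion-free finitely generated nilpotent groups and all abelian groups with $[G:2G]<\infty$; see \cite{CM}. The main result of that paper deals with one of the two orders.

\begin{thm}[\cite{CM}]\label{CMthm}
Let $G$ be square absolutely continuous, let $\Phi$ be a left F{\o}lner sequence and let $\ud(A)>0$. Then there are $t\in G$ and an infinite sequence $(b_q)_q$ in $A$ such that $tb_pb_q\in A$ whenever $p<q$.
\end{thm}

Charamaras and Mountakis showed that under these hypotheses the reversed products $b_qb_p$ cannot in general be placed in a left or a right translate of $A$. For two-sided $\Phi$ they asked \cite[Question 1.15]{CM} whether there are an infinite set $B$ and $t,r\in G$ with
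\begin{equation}\label{question}
\{bb':b,b'\in B,\ b\neq b'\}\subseteq t^{-1}A\cup Ar^{-1}.
\end{equation}
Our first result gives an affirmative answer. We state it for the following notion, modeled on the uniformly density regular families of \cite{Ty}.

\begin{defn}\label{regular}
An \emph{averaging sequence} on a countable set $X$ is a sequence $\nu=(\nu_n)_n$ of finitely supported probability measures on $X$. A family $\ff$ of nonempty finite subsets of $X$ is \emph{regular along $\nu$} if for every $\ee>0$ there is $n_0$ such that, for all $n\meg n_0$, every $D\subseteq X$ with $\nu_n(D)\meg\ee$ contains a member of $\ff$. A F{\o}lner sequence is identified with the sequence of uniform measures on its terms.
\end{defn}

The family of all $q$-element subsets of $G$ is regular along every left F{\o}lner sequence. If $h\in G$ has infinite order, then so is the family of progressions $\{x,h^dx,...,h^{(q-1)d}x\}$ with $x\in G$ and $d\meg1$. Indeed, fix a large $M$. If $D$ has density at least $\ee$ in $\Phi_n$ and $n$ is large, then by averaging there is $x$ such that $h^jx\in D$ for at least $\ee M/2$ values $j\in[M]$, and Szemer\'edi's theorem \cite{Sz} applies.

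\begin{thm}\label{first}
Let $G$ be square absolutely continuous, let $\Phi$ be a two-sided F{\o}lner sequence and let $\ff_1,\ff_2,...$ be regular along $\Phi$. If $\ud(A)>0$, then there are $t,r\in G$ and subsets $F_q\in\ff_q$ of $A$ such that
\[
tF_pF_q\subseteq A\quad\text{and}\quad F_qF_pr\subseteq A\qquad\text{whenever }p<q.
\]
In particular, there is an infinite set $B\subseteq A$ satisfying \eqref{question}.
\end{thm}

Our second result concerns products of $k$ different sets. Kra, Moreira, Richter and Robertson asked whether every set of positive upper density along a two-sided F{\o}lner sequence contains a product $B_1\cdots B_k$ of infinite sets (see \cite[Question 8.6]{KMRR1}, and also \cite{MP}). The case $k=2$ is \cite[Theorem 1.3]{MRR}. Abelian groups were recently settled by S. Li and Y. Su \cite{LS} and by E. Ackelsberg, A. Jamneshan and O. Shalom \cite{AJS}. We do not settle the question, but we prove it up to a bounded number of translates, for all $k$ and all $G$.

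\begin{thm}\label{second}
Let $\Phi$ be a two-sided F{\o}lner sequence in $G$, let $\ff_1,\ff_2,...$ be regular along $\Phi$ and let $k\meg1$. If $\ud(A)>0$, then there are sets $B_1,...,B_k\subseteq G$, each containing a member of every $\ff_q$, and a set $P\subseteq G\times G$ with $|P|\mik k!$ such that
\[
B_1\cdots B_k\subseteq\bigcup_{(a,b)\in P}aAb.
\]
If $\ud(A)>1-1/k!$, then we may take $P=\{(e,e)\}$. In particular, in both statements the sets $B_1,...,B_k$ can be chosen infinite.
\end{thm}

The closest earlier result of this form is due to M. Di Nasso, I. Goldbring, R. Jin, S. Leth, M. Lupini and K. Mahlburg \cite{DGJLLM}. They found the sum of two infinite sets in every set of Banach density greater than $1/2$, and in a union of two translates of every set of positive Banach density.

The passage from single elements to finite configurations in both theorems follows K. Tyros \cite{Ty}, who turns finite density theorems into infinite ones. At each step he extracts a finite configuration, and at the same time passes to a section in which a large family of later events retains positive density. Largeness is taken with respect to a coideal, so that finite colorings can be stabilized and the density theorem applied again. An early instance of this kind of selection is V. Bergelson's intersectivity lemma \cite{B}. In our setting the later events come in several kinds, one for each order, and restricting one factor changes the events seen by the others. The work lies in keeping all of them under control at once.

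Several other ideas are borrowed. Describing an infinite set by a limit point, and separating compact from weakly mixing behavior, come from \cite{MRR,Ho,KMRR2}. The use of \eqref{sac} to control squares in compact groups comes from \cite{CM}. Adding up the losses of the different orders is the idea of \cite{DGJLLM}, and enlarging a set by finitely many translates goes back to N. Hindman \cite{Hi}. Taking convex combinations so that limits commute with integrals is familiar from the work of Koml\'os \cite{Ko} and Mokobodzki \cite{Me}.

Section \ref{sec_correlation} contains the estimate behind Theorem \ref{first}, which is proved in Section \ref{sec_first}. Sections \ref{sec_refining} and \ref{sec_iterated} establish a statement about colorings of arbitrary product spaces, from which Theorem \ref{second} is deduced in Section \ref{sec_second}. In Section \ref{sec_bounds} we discuss the bounds and what is left open.

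\section{Correlation of left and right translates}\label{sec_correlation}

By a \emph{compactification} of $G$ we mean a compact metrizable group $Z$ together with a homomorphism $\beta:G\to Z$ with dense image. Integrals over $Z$ are taken with respect to the Haar probability measure $m_Z$. The images under $\beta$ of the uniform measures on a left F{\o}lner sequence converge weakly to $m_Z$, since every limit point is invariant under a dense subgroup.

\begin{fact}\label{squares}
Let $\ee,\delta$ be as in \eqref{sac} and let $(Z,\beta)$ be any compactification of $G$. Then every Borel function $u:Z\to[0,1]$ with $\int u(z)\,dz<\delta$ satisfies $\int u(z^2)\,dz\mik\ee$.
\end{fact}
\begin{proof}
For continuous $u$, apply \eqref{sac} to $u\circ\beta$. In general, approximate $u$ by continuous $[0,1]$-valued functions in $L^1(m_Z+m')$, where $m'$ is the image of $m_Z$ under squaring.
\end{proof}

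We will use the Jacobs--de Leeuw--Glicksberg decomposition in the following form (see \cite[Chapter 2]{KL} or \cite[Section 2]{CM}).

\begin{fact}\label{jdlg}
Let $g\mapsto T_g$ be a unitary representation of $G$ on a separable Hilbert space $\mathcal{H}$. Then $\mathcal{H}=\mathcal{H}_c\oplus\mathcal{H}_w$, where $\mathcal{H}_c$ is an orthogonal sum of finite-dimensional invariant subspaces and
\[
\lim_{n\to\infty}\mathbb{E}_{g\in\Phi_n}|\langle T_gv,v'\rangle|=0
\]
for all $v\in\mathcal{H}_w$, all $v'\in\mathcal{H}$ and every two-sided F{\o}lner sequence $\Phi$.
\end{fact}

Fix $A\subseteq G$ and set $Y=\{0,1\}^{G\times G}$. Define $\theta:G\to Y$ and, for $g\in G$, homeomorphisms $\lambda_g,\rho_g$ of $Y$ by
\begin{equation}\label{actions}
\theta(g)(a,b)=1_A(agb),\qquad(\lambda_gy)(a,b)=y(ag,b),\qquad(\rho_gy)(a,b)=y(a,gb).
\end{equation}
Then $\lambda_g\theta(h)=\theta(gh)$ and $\rho_g\theta(h)=\theta(hg)$, while $\lambda_g\lambda_h=\lambda_{gh}$ and $\rho_g\rho_h=\rho_{hg}$.

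Let $\Phi$ be a two-sided F{\o}lner sequence and let $\nu_n$ be the uniform measure on $\Phi_n$. We assume that the image measures $\theta_*\nu_n$ converge weakly to a measure $\mu$. Then $\mu$ is invariant under every $\lambda_g$ and every $\rho_g$.

The next proposition says that most points $y$ can be approached by elements $g$ which move $y$ itself outside two prescribed small sets, one on each side.

\begin{prop}\label{correlation}
Let $G$ be square absolutely continuous and let $\ee,\delta$ be as in \eqref{sac}. Let $N_1,N_2$ be Borel subsets of $Y$ with $\mu(N_1),\mu(N_2)<\delta$. Then there is a Borel set $R\subseteq Y$ with $\mu(R)\mik2\ee$ such that for every $y\notin R$ and every neighborhood $U$ of $y$ the set
\begin{equation}\label{good}
D(y,U)=\{g\in G:\theta(g)\in U,\ \lambda_gy\notin N_1\text{ and }\rho_gy\notin N_2\}
\end{equation}
has positive upper density along $\Phi$.
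\end{prop}
\begin{proof}
For a finite clopen partition $\pp$ of $Y$, let $\pp(y)$ be the cell containing $y$, and let $R_\pp$ be the Borel set of all $y$ with $\ud\big(D(y,\pp(y))\big)=0$. These sets increase when $\pp$ is refined. It is therefore enough to show that $\mu(R_\pp)\mik2\ee$ for every $\pp$, since we may then take the union along a refining sequence of partitions with mesh tending to zero. Fix $\pp$.

Apply Fact \ref{jdlg} to the representations $f\mapsto f\circ\lambda_{g^{-1}}$ and $f\mapsto f\circ\rho_g$ on $L^2(\mu)$. For the first we use the two-sided F{\o}lner sequence $(\Phi_n^{-1})_n$. Let $(Z,\beta)$ be the closure of the image of $G$ in the product of the unitary groups of the countably many finite-dimensional summands of both representations. The orbits of the compact components of $1_{N_1}$ and $1_{N_2}$ extend continuously to $Z$. Thus there are continuous maps $H_1,H_2:Z\to L^2(\mu)$ such that for all $\psi\in L^2(\mu)$
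\begin{equation}\label{null}
\begin{split}
&\lim_{n\to\infty}\int\big|\langle1_{N_1}\circ\lambda_g-H_1(\beta(g)),\psi\rangle\big|\,d\nu_n(g)=0,\\
&\lim_{n\to\infty}\int\big|\langle1_{N_2}\circ\rho_g-H_2(\beta(g)),\psi\rangle\big|\,d\nu_n(g)=0.
\end{split}
\end{equation}
Taking real parts, we may assume that $H_1(w)$ and $H_2(w)$ are real-valued. We write $H_i(y,w)$ for a jointly Borel version of $H_i(w)(y)$.

Keeping $R_\pp$ fixed, we pass to a subsequence along which $(\theta,\beta)_*\nu_n$ converges weakly to a measure $\widetilde{\mu}$ on $Y\times Z$. Its marginals are $\mu$ and $m_Z$, and it is invariant under the maps
\begin{equation}\label{invariance}
(y,z)\mapsto(\lambda_gy,\beta(g)z)\quad\text{and}\quad(y,z)\mapsto(\rho_gy,z\beta(g)).
\end{equation}
For a Borel set $S\subseteq Y$, let $p_S:Z\to[0,1]$ be the density of the measure $\widetilde{\mu}(S\times\cdot)$ with respect to $m_Z$. Note that $\int p_S(z)\,dz=\mu(S)$.

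Let $U\subseteq Y$ be clopen, let $\phi$ be a continuous real function on $Z$ and let $\psi$ be a bounded real Borel function on $Y$. The function $w\mapsto\langle H_1(w),\psi\rangle$ is continuous, so \eqref{null} yields
\begin{equation}\label{limit}
\begin{split}
\lim_{n\to\infty}\iint1_U(\theta(g))\,\phi(\beta(g))\,&\psi(y)\,1_{N_1}(\lambda_gy)\,d\mu(y)\,d\nu_n(g)\\
&=\iint p_U(w)\,\phi(w)\,\psi(y)\,H_1(y,w)\,d\mu(y)\,dw.
\end{split}
\end{equation}
The same formula holds with $N_2,\rho_g,H_2$ in place of $N_1,\lambda_g,H_1$. Taking $U=Y$ and $\phi,\psi\meg0$, we see that $H_1,H_2\meg0$ almost everywhere with respect to $\mu\times m_Z$.
\medskip

\noindent\textbf{Claim 1:} For $(\mu\times m_Z)$-almost every $(y,w)$ with $y\in R_\pp$ and $p_{\pp(y)}(w)>0$, we have $H_1(y,w)+H_2(y,w)\meg1$.
\begin{proof}[Proof of Claim 1]
Let $U\in\pp$ and $\phi,\psi\meg0$, with $\psi$ vanishing outside $R_\pp\cap U$. For $y\in R_\pp\cap U$ the set $D(y,U)$ has density zero, and so
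\[
\limsup_{n\to\infty}\int1_U(\theta(g))\,\phi(\beta(g))\big(1-1_{N_1}(\lambda_gy)-1_{N_2}(\rho_gy)\big)\,d\nu_n(g)\mik0.
\]
Multiply by $\psi(y)$ and integrate. By Fatou's lemma and \eqref{limit},
\[
\iint p_U(w)\,\phi(w)\,\psi(y)\big(1-H_1(y,w)-H_2(y,w)\big)\,d\mu(y)\,dw\mik0.
\]
Since $\phi$ and $\psi$ are arbitrary, $p_U(1-H_1-H_2)\mik0$ almost everywhere on $(R_\pp\cap U)\times Z$.
\end{proof}

\noindent\textbf{Claim 2:} For every $w\in Z$ and every bounded real Borel function $\phi$ on $Z$,
\begin{align*}
\int H_1(w)(y)\,\phi(z)\,d\widetilde{\mu}(y,z)&=\int p_{N_1}(wz)\,\phi(z)\,dz,\\
\int H_2(w)(y)\,\phi(z)\,d\widetilde{\mu}(y,z)&=\int p_{N_2}(zw)\,\phi(z)\,dz.
\end{align*}
\begin{proof}[Proof of Claim 2]
Let $\psi\in L^2(\mu)$ be the conditional expectation of $\phi(z)$ given $y$. The left side of the first identity equals $\langle H_1(w),\psi\rangle$. By the invariance of $\widetilde{\mu}$ under \eqref{invariance},
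\[
\langle1_{N_1}\circ\lambda_g,\psi\rangle=\int1_{N_1}(y)\,\phi(\beta(g)^{-1}z)\,d\widetilde{\mu}(y,z)=\int p_{N_1}(\beta(g)z)\,\phi(z)\,dz.
\]
The difference of the two sides of the identity is continuous in $w$. By \eqref{null} and the convergence $\beta_*\nu_n\to m_Z$, its absolute value has integral zero. Hence it vanishes everywhere. The second identity is proved in the same way, using the second map in \eqref{invariance}.
\end{proof}

Let $V$ be an open neighborhood of the identity in $Z$. Choose $(y,z)$ according to $\widetilde{\mu}$, choose $v\in V$ independently according to normalized Haar measure, and let $\sigma$ be the distribution of $(y,z,w)$, where $w=vz$. The measure $\sigma$ has density $1_V(wz^{-1})/m_Z(V)$ with respect to $\widetilde{\mu}\times m_Z$. In particular, its $(y,w)$-marginal is absolutely continuous with respect to $\mu\times m_Z$. By Claim 2 and Fubini's theorem,
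\begin{align*}
\int H_1(y,w)\,d\sigma&=\frac{1}{m_Z(V)}\int_V\int p_{N_1}(vz^2)\,dz\,dv,\\
\int H_2(y,w)\,d\sigma&=\frac{1}{m_Z(V)}\int_V\int p_{N_2}(zvz)\,dz\,dv
=\frac{1}{m_Z(V)}\int_V\int p_{N_2}(z^2v^{-1})\,dz\,dv,
\end{align*}
where in the last step we replaced $z$ by $zv^{-1}$. Every translate of $p_{N_i}$ has integral $\mu(N_i)<\delta$. So, by Fact \ref{squares}, both quantities are at most $\ee$. Since $H_1,H_2\meg0$, Claim 1 gives
\begin{equation}\label{almost}
\mu(R_\pp)\mik2\ee+\sigma\big(\{p_{\pp(y)}(w)=0\}\big).
\end{equation}
Finally,
\[
\begin{split}
\sigma\big(\{p_{\pp(y)}(w)=0\}\big)&=\sum_{U\in\pp}\frac{1}{m_Z(V)}\int_V\int_{\{z:\,p_U(vz)=0\}}p_U(z)\,dz\,dv\\
&\mik\sum_{U\in\pp}\sup_{v\in V}\int|p_U(z)-p_U(vz)|\,dz.
\end{split}
\]
Translation is continuous on $L^1(m_Z)$, so this tends to zero as $V$ shrinks to the identity. By \eqref{almost} we conclude that $\mu(R_\pp)\mik2\ee$.
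\end{proof}

\section{Proof of Theorem \ref{first}}\label{sec_first}

Regularity is inherited by subsequences. We may therefore assume that $\nu_n(A)\to\ud(A)$ and that $\theta_*\nu_n$ converges weakly to a measure $\mu$. The clopen set $E=\{y\in Y:y(e,e)=1\}$ then satisfies $\mu(E)=\ud(A)>0$. Fix $\ee>0$ with $2\ee<\mu(E)$ and let $\delta$ be as in \eqref{sac}.

Since $G$ is countable, there is a finite set $K\subseteq G$ for which both
\[
N_1=\bigcup_{t\in G}\lambda_t^{-1}E\setminus\bigcup_{t\in K}\lambda_t^{-1}E
\quad\text{and}\quad
N_2=\bigcup_{r\in G}\rho_r^{-1}E\setminus\bigcup_{r\in K}\rho_r^{-1}E
\]
have measure less than $\delta$. Let $R$ be given by Proposition \ref{correlation} and fix $y\in E\setminus R$.

For every $g\in G$ we have $\lambda_gy\in\lambda_{g^{-1}}^{-1}E$. Hence, if $\lambda_gy\notin N_1$, then $\lambda_t\lambda_gy\in E$ for some $t\in K$, which means that $y(tg,e)=1$. Likewise, if $\rho_gy\notin N_2$, then $y(e,gr)=1$ for some $r\in K$. Thus for every neighborhood $U$ of $y$ the set $D(y,U)$ is covered by the finitely many sets
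\[
D_{t,r}(U)=\{g\in G:\theta(g)\in U\text{ and }y(tg,e)=y(e,gr)=1\},\qquad t,r\in K,
\]
and one of them has positive upper density. Along a decreasing base of neighborhoods of $y$, some pair $(t,r)$ occurs infinitely often. For this pair,
\begin{equation}\label{dense}
\ud\big(D_{t,r}(U)\big)>0\quad\text{for every neighborhood $U$ of $y$.}
\end{equation}

We now choose subsets $F_q\in\ff_q$ of $D_{t,r}(Y)$ recursively. Suppose that $F_p$ has been chosen for all $p<q$. Let $U_q$ be the set of all $y'\in E$ such that
\[
y'(tb,e)=y'(e,br)=1\quad\text{for all }b\in\bigcup_{p<q}F_p.
\]
This is a clopen neighborhood of $y$. By \eqref{dense} and the regularity of $\ff_q$, the set $D_{t,r}(U_q)$ contains some $F_q\in\ff_q$. If $b'\in F_q$, then $\theta(b')\in U_q$. By \eqref{actions} this says that $b'\in A$, and that $tbb'\in A$ and $b'br\in A$ for all $b\in F_p$ with $p<q$. This proves the first assertion.

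For the second, let $\ff_q$ consist of all $q$-element sets and pick distinct elements $b_q\in F_q$. The set $B=\{b_1,b_2,...\}$ satisfies \eqref{question}. \qed

\section{Refining an averaging sequence}\label{sec_refining}

In this section and the next no group structure is involved. Let $X$ be a countable set and fix families $\ff_1,\ff_2,...$ of nonempty finite subsets of $X$. An averaging sequence on $X$ is \emph{admissible} if every $\ff_q$ is regular along it.

We will refine admissible sequences in two ways. The first is by convex combinations. We say that $\nu'$ is a \emph{block sequence} of $\nu$ if each $\nu'_n$ is a finite convex combination of measures $\nu_m$ with $m\meg n$. Subsequences are block sequences, and a block sequence of a block sequence of $\nu$ is a block sequence of $\nu$.

\begin{fact}\label{block}
Let $\nu'$ be a block sequence of $\nu$. If $\nu$ is admissible, then so is $\nu'$. If $f$ is a bounded function on $X$ and $\int f\,d\nu_n$ converges, then $\int f\,d\nu'_n$ converges to the same limit.
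\end{fact}
\begin{proof}
If $\nu'_n(D)\meg\ee$, then $\nu_m(D)\meg\ee$ for some $m\meg n$. The second assertion follows from convexity.
\end{proof}

\begin{lem}\label{mazur}
Let $\nu$ be an averaging sequence on $X$ and let $(Y,\mu)$ be a probability space. Let $f_1,f_2,...:X\times Y\to[0,1]$ be measurable. Then there is a block sequence $\nu'$ of $\nu$ such that, for almost every $y$ and every $a$, the integrals $\int f_a(x,y)\,d\nu'_n(x)$ converge as $n\to\infty$.
\end{lem}
\begin{proof}
The vectors $v_n=\big(2^{-a}\int f_a(x,\cdot)\,d\nu_n(x)\big)_a$ form a bounded sequence in the Hilbert space $\bigoplus_aL^2(\mu)$. Let $v$ be the weak limit of a subsequence. By Mazur's lemma, for each $n$ some finite convex combination of the vectors $v_m$ with $m\meg n$ lies within $2^{-n}$ of $v$. Let $\nu'_n$ be the corresponding combination of the measures $\nu_m$. The errors are summable, so every coordinate converges almost everywhere.
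\end{proof}

The second refinement is by conditioning. It resembles the step in \cite{Ty} where one passes to a set of positive measure and finds that the density theorem is still available further along the sequence.

\begin{lem}\label{conditioning}
Let $\nu$ be admissible, let $Y$ be a compact metric space and let $\theta:X\to Y$. Suppose that $\theta_*\nu_n$ converges weakly to $\mu$. Then for every $y\in\supp\,\mu$ there is an admissible sequence $\nu^y$ such that $\theta_*\nu^y_n$ converges weakly to the point mass at $y$.
\end{lem}
\begin{proof}
Let $U_n$ be the open ball of radius $1/n$ around $y$ and set $\eta_n=\mu(U_n)/2>0$. Choose $m=m(n)$ so large that $\nu_m(\theta^{-1}U_n)\meg\eta_n$, and that every set of $\nu_m$-measure at least $\eta_n/n$ contains a member of each of $\ff_1,...,\ff_n$. Let $\nu^y_n$ be $\nu_m$ conditioned on $\theta^{-1}U_n$. If $\nu^y_n(D)\meg1/n$, then $\nu_m(D)\meg\eta_n/n$, so $\nu^y$ is admissible. Moreover, $\theta_*\nu^y_n$ is supported in $U_n$.
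\end{proof}

\section{Iterated limits of a coloring}\label{sec_iterated}

Fix $k\meg1$, a finite set $C$, a subset $C_0$ of $C$ and a coloring $c:X^k\to C$. Let $\Delta$ be the simplex of probability measures on $C$. We identify $C$ with the set of vertices of $\Delta$.

A \emph{word} is a finite sequence of distinct elements of $[k]$, and an \emph{order} is a word of length $k$. We write $s^\con s'$ for concatenation. For a word $s$, let $X_s$ be the set of all tuples $(x_i)_{i\notin s}$ of elements of $X$. If $s$ is an order, then $X_s$ is a single point.

Let $\boldsymbol{\nu}=(\nu^1,...,\nu^k)$ be a tuple of admissible sequences. We define functions $c_s:X_s\to\Delta$ by $c_\varnothing=c$ and, for $i\notin s$ and $z\in X_{s^\con i}$,
\begin{equation}\label{iterated}
c_{s^\con i}(z)=\lim_{n\to\infty}\int c_s(z,x)\,d\nu^i_n(x),
\end{equation}
where $x$ is inserted as the $i$-th coordinate. We call $\boldsymbol{\nu}$ \emph{convergent} if all these limits exist. In that case we set
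\[
L(\boldsymbol{\nu})=\sum_{\pi}c_\pi(C_0),
\]
where $\pi$ ranges over all orders, and we call a word $s$ \emph{pure} if $c_s$ takes its values in $C$. By Fact \ref{block} and induction on the length of $s$, replacing any $\nu^i$ by a block sequence changes none of the functions $c_s$.

\begin{lem}\label{step}
Let $\boldsymbol{\nu}$ be convergent, let $0\mik\ell<k$ and let $i\in[k]$. Assume that all words of length at most $\ell$ are pure. Then there is a convergent tuple $\boldsymbol{\nu}'$ of admissible sequences, with associated functions $c'_s$, satisfying the following.
\begin{enumerate}
\item[(i)] $L(\boldsymbol{\nu}')\mik L(\boldsymbol{\nu})$.
\item[(ii)] Every word of length $\ell+1$ ending in $i$ is pure for $\boldsymbol{\nu}'$.
\item[(iii)] $c'_s=c_s$ for every other word $s$ of length at most $\ell+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $J$ be the countable set of pairs $(s,z)$ with $i\notin s$ and $z\in X_{s^\con i}$. Set $Y=\Delta^J$ and define $\theta:X\to Y$ by $\theta(x)(s,z)=c_s(z,x)$. Passing to a subsequence of $\nu^i$, we may assume that $\theta_*\nu^i_n$ converges weakly to a measure $\mu$. By \eqref{iterated},
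\begin{equation}\label{barycenter}
\int y(s,z)\,d\mu(y)=c_{s^\con i}(z).
\end{equation}
Every $y\in\supp\,\mu$ has the following two properties.
\begin{enumerate}
\item[(a)] If $|s|\mik\ell$, then $y(s,z)\in C$. Indeed, $s$ is pure and $C$ is closed in $\Delta$.
\item[(b)] If $|s|<\ell$, then $y(s,z)=c_{s^\con i}(z)$. Indeed, the barycenter in \eqref{barycenter} is then an extreme point of $\Delta$.
\end{enumerate}

Every word containing $i$ has the form $w=s^\con i^\con s'$. By induction on $|s'|$ we define Borel functions $f_w:X_w\times Y\to\Delta$ with
\begin{equation}\label{mean}
\int f_w(z,y)\,d\mu(y)=c_w(z)\quad\text{for all }z\in X_w.
\end{equation}
Along the way we replace the sequences $\nu^j$ with $j\neq i$ by block sequences.

If $s'$ is empty, set $f_w(z,y)=y(s,z)$. Then \eqref{mean} is \eqref{barycenter}. Suppose that $f_w$ is defined whenever $|s'|=m$. For each $j\neq i$, apply Lemma \ref{mazur} to $\nu^j$ and to the coordinates of the countably many functions
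\[
(x,y)\mapsto f_w((z,x),y),\qquad\text{where }|s'|=m,\ j\notin w\text{ and }z\in X_{w^\con j}.
\]
After replacing $\nu^j$ by the resulting block sequence, the limit
\begin{equation}\label{random}
f_{w^\con j}(z,y)=\lim_{n\to\infty}\int f_w((z,x),y)\,d\nu^j_n(x)
\end{equation}
exists for almost every $y$. On the exceptional null set we give $f_{w^\con j}(z,\cdot)$ a constant value in $\Delta$. By dominated convergence and \eqref{iterated}, identity \eqref{mean} holds for $w^\con j$. By Fact \ref{block}, later replacements do not disturb \eqref{random}.

The induction ends after finitely many steps. Let $\nu'^j$, for $j\neq i$, be the final sequences. There is a set $Y_0\subseteq\supp\,\mu$ of full measure on which all instances of \eqref{random} hold for these sequences. By \eqref{mean} we may fix $y\in Y_0$ with
\begin{equation}\label{choice}
\sum_\pi f_\pi(y)(C_0)\mik L(\boldsymbol{\nu}).
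\end{equation}
Let $\nu'^i$ be the sequence obtained from $\nu^i$ and $y$ by Lemma \ref{conditioning}.

If $i\notin s$, then $c'_s$ exists and equals $c_s$, because only block sequences are involved. By the choice of $\nu'^i$, it follows that $c'_{s^\con i}(z)=y(s,z)$. By \eqref{random} and induction, $c'_w$ exists and equals $f_w(\cdot,y)$ for every word $w$ containing $i$. So $\boldsymbol{\nu}'$ is convergent, (i) follows from \eqref{choice}, and (ii) follows from (a).

It remains to check (iii) for words $w=s^\con i^\con s'$ with $|s|<\ell$. By (b) we have $c'_{s^\con i}=c_{s^\con i}$. The remaining limits are taken along block sequences of the original sequences, and hence $c'_w=c_w$.
\end{proof}

\begin{thm}\label{abstract}
Suppose that $\boldsymbol{\nu}$ is a convergent tuple of admissible sequences with $L(\boldsymbol{\nu})<1$. Then there are sets $B_1,...,B_k\subseteq X$, each containing a member of every $\ff_q$, such that $c$ takes at most $k!$ values on $B_1\times\cdots\times B_k$, and none of these values belongs to $C_0$.
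\end{thm}
\begin{proof}
The empty word is pure. For $\ell=0,...,k-1$ in turn, apply Lemma \ref{step} successively for $i=1,...,k$. By (ii) and (iii), all words of length at most $\ell+1$ are pure at the end of round $\ell$. So we may assume that all words are pure. Then each $c_\pi$ is a color, and none of these colors lies in $C_0$ because $L(\boldsymbol{\nu})<1$.

We choose sets $F_{q,i}\in\ff_q$, for $q\meg1$ and $i\in[k]$, by recursion on the lexicographic order of the pairs $(q,i)$. A \emph{chain of type} $(i_1,...,i_m)$, where $(i_1,...,i_m)$ is a word, is a tuple $z=(x_{i_1},...,x_{i_m})$ such that $x_{i_a}\in F_{q_a,i_a}$ for some $(q_1,i_1)>\cdots>(q_m,i_m)$. We maintain the following condition.
\begin{enumerate}
\item[($*$)] If $z$ is a chain of type $\tau$ formed from the sets chosen so far, and $s^\con\tau$ is an order, then $c_s(z)=c_{s^\con\tau}$.
\end{enumerate}
For the empty chain this is trivial.

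Suppose that $F_{q,i}$ is the next set to be chosen. Let $z$ be a chain of type $\tau$ formed from the earlier sets, with $i\notin\tau$, and let $\pi=s^\con i^\con\tau$ be an order. By ($*$) we have $c_{s^\con i}(z)=c_\pi$. Since $s$ is pure, \eqref{iterated} shows that
\[
\lim_{n\to\infty}\nu^i_n\big(\{x\in X:c_s(z,x)=c_\pi\}\big)=1.
\]
There are only finitely many choices of $z$ and $\pi$. As $\nu^i$ is admissible, the intersection of the corresponding sets contains a member of $\ff_q$, which we take as $F_{q,i}$. Condition ($*$) is preserved.

Set $B_i=\bigcup_qF_{q,i}$. Every element of $B_1\times\cdots\times B_k$ is a chain whose type is some order $\pi$. By ($*$), applied with $s$ empty, its color is $c_\pi$.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{sec_second}

Passing to a subsequence of $\Phi$, we may assume that the density $d(D)=\lim_n|D\cap\Phi_n|/|\Phi_n|$ exists for every set $D$ in the countable algebra generated by the two-sided translates of $A$, and that $d(A)$ is the original upper density of $A$. Since $\Phi$ is two-sided, $d$ is invariant under left and right translations.

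Let $K_1\subseteq K_2\subseteq\cdots$ be finite sets containing $e$ whose union is $G$. Set $A_m=K_mAK_m$ and $\alpha=\lim_md(A_m)$, so that $\alpha\meg d(A)>0$. Choose $n(1)<n(2)<\cdots$ with
\[
\Big|\frac{|A_m\cap\Phi_{n(m)}|}{|\Phi_{n(m)}|}-d(A_m)\Big|<\frac{d(A)}{2m},
\]
and let $\nu_m$ be the uniform measure on $A_m\cap\Phi_{n(m)}$. This set has density at least $d(A)/2$ in $\Phi_{n(m)}$. Therefore $\nu=(\nu_m)_m$ is admissible.

Fix $M$ with $d(A_M)>(1-1/k!)\alpha$. Enumerate $K_M\times K_M$ and let $C=(K_M\times K_M)\cup\{\ast\}$ and $C_0=\{\ast\}$. For $g\in G$, let $\chi(g)$ be the first pair $(a,b)$ such that $g\in aAb$, and let $\chi(g)=\ast$ if $g\notin A_M$. Define
\[
c(x_1,...,x_k)=\chi(x_1\cdots x_k).
\]
Let $\gamma\neq\ast$ and $g,h\in G$. The set $g^{-1}\chi^{-1}(\gamma)h^{-1}$ is contained in $A_m$ for all large $m$, and so
\begin{equation}\label{constant}
\lim_{m\to\infty}\nu_m\big(\{x\in G:\chi(gxh)=\gamma\}\big)=\frac{d(\chi^{-1}(\gamma))}{\alpha}.
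\end{equation}
This limit does not depend on $g$ or $h$. Hence the tuple $\boldsymbol{\nu}=(\nu,...,\nu)$ is convergent, and for every nonempty word $s$ the function $c_s$ is constant, with $c_s(C_0)=1-d(A_M)/\alpha<1/k!$. Thus $L(\boldsymbol{\nu})<1$. Theorem \ref{abstract} provides $B_1,...,B_k$, and we let $P$ be the set of values of $c$ on their Cartesian product.

Suppose now that $d(A)>1-1/k!$. We color $(x_1,...,x_k)$ according to whether $x_1\cdots x_k\in A$, we let $C_0$ consist of the color of the products outside $A$, and we take every $\nu^i$ to be $\Phi$ itself. As above, the tuple is convergent and $L(\boldsymbol{\nu})=k!(1-d(A))<1$. Theorem \ref{abstract} gives $B_1\cdots B_k\subseteq A$.

Finally, if $\ff_q$ consists of all $q$-element sets, then $B_1,...,B_k$ are infinite. \qed

\section{Bounds and limitations}\label{sec_bounds}

The hypothesis of Theorem \ref{abstract} cannot be weakened, even when all orders contribute equally.

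\begin{prop}\label{sharp}
Let $X$ be the set of positive integers and let each $\nu^i_n$ be the uniform measure on $[n]$. There is a coloring $c:X^k\to\{0,1\}$ for which $\boldsymbol{\nu}$ is convergent, $c_\pi(\{0\})=1/k!$ for every order $\pi$, and every product of $k$ infinite sets contains a point of color $0$.
\end{prop}
\begin{proof}
Index the orders as $\pi^a$, where $a$ ranges over the residues modulo $k!$. Give $(x_1,...,x_k)$ the color $0$ if $x_{\pi^a(1)}>\cdots>x_{\pi^a(k)}$ for the residue $a$ of $x_1$, and the color $1$ otherwise. In each limit \eqref{iterated} the variable being averaged eventually exceeds all fixed variables, and $x_1$ is equidistributed modulo $k!$. So the limits exist and $c_\pi(\{0\})=1/k!$.

If $B_1,...,B_k$ are infinite, then some residue $a$ occurs infinitely often in $B_1$. Choosing elements in the order prescribed by $\pi^a$, with $x_1$ in this residue class, produces a point of color $0$.
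\end{proof}

Thus a proof that removes the translates from Theorem \ref{second} must use more about the set $\{(x_1,...,x_k):x_1\cdots x_k\in A\}$ than its $k!$ iterated densities.

\begin{rem}
Theorem \ref{first} also has a version without translates. Let $\delta$ correspond to $\ee=1/4$ in \eqref{sac} and suppose that $\ud(A)>\max\{1/2,1-\delta\}$. In Section \ref{sec_first} we may then take $N_1=N_2=Y\setminus E$, and the argument gives $t=r=e$.
\end{rem}

\begin{rem}
Neither the assumption on $G$ nor the two-sidedness of $\Phi$ can simply be omitted from Theorem \ref{first}. The first is shown by Ackelsberg's examples \cite{A} in abelian groups with $[G:2G]=\infty$, and the second by the examples in \cite{CM}. Square absolute continuity was used only through Fact \ref{squares}.

Charamaras and Mountakis also ask \cite[Question 1.16]{CM} whether the union in \eqref{question} can be replaced by a single two-sided translate $t^{-1}Ar^{-1}$. Our argument bounds the losses of the two orders separately, and it does not answer that question.
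\end{rem}

\end{document}
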